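\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}[1]{\boldsymbol{#1}}

\begin{document}

\title{Rate Region of the Quadratic Gaussian\\ Source-Coding Problem on a Star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate region for separately encoding any number of Gaussian
sources that are conditionally independent given one scalar variable, which
may be observed or hidden. Each source has its own, arbitrary, mean-squared
error constraint. Quantization with scalar Gaussian test channels, followed
by binning, achieves the whole region without time sharing. The result
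contains the two-encoder and CEO theorems, and it solves the three-encoder
problem whenever the partial correlations have a nonnegative product. We also
show that it does not extend to all covariances, even for the sum rate: for a
cyclically symmetric source with five encoders, Gaussian test channels acting
on pairs of samples strictly outperform every mixture of scalar ones.
\end{abstract}

\section{Introduction}

This paper concerns the quadratic Gaussian source-coding problem with more
than two encoders. Each encoder sees one component of a memoryless Gaussian
vector and describes it, at a limited rate, to a common decoder. The decoder
must estimate every component to within a prescribed mean-squared error. The
\emph{rate region} is the set of rate vectors for which this can be done.

The standard scheme is that of Berger~\cite{Berger} and Tung~\cite{Tung}. Each
encoder quantizes its observation according to a scalar Gaussian test
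channel, and the quantizer outputs are binned. Wagner, Tavildar, and
Viswanath~\cite{WTV} proved that with two encoders this scheme achieves the
entire rate region.

Our main result is that the same holds for every \emph{star source}, that is,
whenever the components are conditionally independent given one of them.
There is no restriction on the number of encoders, the correlations, or the
distortions. Three consequences are the following.
\begin{enumerate}
\item[(\emph{i})] The rate region is determined for every one-factor model
$y_j=c_jx+w_j$ with $x$ hidden, with distortion constraints on all of the
$y_j$ and on $x$.
\item[(\emph{ii})] The three-encoder rate region is determined whenever the
product of the three partial correlations is nonnegative.
\item[(\emph{iii})] In these problems neither time sharing nor multi-letter
test channels are of any use.
\end{enumerate}
One might hope that the scheme attains at least the minimum sum rate for
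every covariance matrix. Our second result is that it does not. It fails for
five positively correlated sources with a circulant covariance and equal
distortions.

The entire rate region was known for two encoders~\cite{Oohama97,WTV}, for
the CEO problem~\cite{Oohama05,PTR}, and for the many-help-one problem on a
tree~\cite{TVW}. The last two problems have a single distortion constraint.
For more than two encoders with separate constraints, the exact results are
partial. The sum rate for exchangeable, positively correlated sources with
equal distortions was found in~\cite{WTV}. Wang, Chen, and Wu~\cite{WCW} gave
a sufficient condition for sum-rate optimality, which holds at low
distortion, and Yang, Zhang, and Xiong~\cite{YZX} weakened it.
Oohama~\cite{Oohama10} obtained matching bounds below a distortion threshold,
and Wang and Chen~\cite{WC} determined supporting hyperplanes in the
high-resolution and weak-dependence regimes. A recent account is given
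in~\cite{CSX}. On the negative side, the lattice codes of Krithivasan and
Pradhan~\cite{KP} improve on the scheme when two helpers describe the
difference of their observations. That example forces a third encoder to be
silent, so it does not concern the minimum sum rate. We know of no earlier
example in which the sum rate is suboptimal.

The CEO converse bounds from above how much a set of messages can reveal
about the center of the star. We complement it with a bound from below: if
some encoders meet their own distortion constraints, then their messages must
reveal a certain amount about the center, whatever the other encoders have
sent. A polymatroid argument turns the two bounds into a single description
of the code, and an explicit deformation turns that description into a
Gaussian test channel. The proof does not invoke the two-encoder theorem, and
so it also gives a new proof of it. Other proofs of that theorem appear
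in~\cite{WCW,CJ,Courtade}.

Section~\ref{sec:main} formulates the problem and states
Theorem~\ref{thm:main}. Section~\ref{sec:direct} evaluates the achievable
region. Section~\ref{sec:prelim} derives three inequalities satisfied by
every code, and Section~\ref{sec:proof} completes the converse.
Section~\ref{sec:hidden} treats hidden centers and three encoders.
Section~\ref{sec:five} gives the five-encoder counterexample, and
Section~\ref{sec:remarks} describes what remains open.

Logarithms are natural. For a vector $(a_j)$ and a set of indices $B$, we
write $a_B=(a_j)_{j\in B}$ and $a(B)=\sum_{j\in B}a_j$.

\section{Problem Formulation and Main Result}
\label{sec:main}

Let $\m y=(y_j)_{j\in E}$ be a zero-mean Gaussian vector indexed by a finite
set $E$, with positive definite covariance matrix $\m K$. Let $y_j^n$ denote
the $j$th components of $n$ independent copies of $\m y$.

\begin{defn}
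A pair $(\m R,\m d)$ is \emph{strict-sense achievable} if for some $n$ there
are measurable encoders $f_j:\mathbb R^n\to\{1,\dots,M_j\}$, and estimates
$\hat y_j^n$ that are functions of $(f_i(y_i^n))_{i\in E}$, such that
\[
R_j\ge\frac1n\log M_j,\qquad d_j\ge\frac1n\E\|y_j^n-\hat y_j^n\|^2
\qquad (j\in E).
\]
It is \emph{achievable} if it is a limit of such pairs. The \emph{rate
region} $\mathcal R^\star(\m d)$ is the set of $\m R$ for which
$(\m R,\m d)$ is achievable.
\end{defn}

Taking $d_j\ge\Var(y_j)$ removes the $j$th distortion constraint, and taking
$R_j=0$ removes the $j$th encoder.

A \emph{scalar test channel} is specified by $\m\lambda\in[0,\infty)^E$. Its
outputs are $u_j=\sqrt{\lambda_j}\,y_j+z_j$, where the $z_j$ are standard
Gaussian and independent of each other and of $\m y$. Let
$\mathcal R_G(\m d)$ be the set of $\m R$ such that, for some scalar test
channel,
\begin{equation}
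\label{eq:RG}
\Var(y_j|\m u)\le d_j\quad(j\in E),\qquad
R(B)\ge I(y_B;u_B|u_{B^c})\quad(B\subseteq E).
\end{equation}
No convex hull is taken in this definition.

\begin{defn}
We call $\m y$ a \emph{star source} if $E=\{0,1,\dots,L\}$ and
$y_1,\dots,y_L$ are conditionally independent given $y_0$.
\end{defn}

\begin{theorem}
\label{thm:main}
For every star source and all positive $d_0,\dots,d_L$,
\[
\mathcal R^\star(\m d)=\mathcal R_G(\m d).
\]
\end{theorem}

Every pair of sources is a star, so the case $L=1$ is the main theorem
of~\cite{WTV}. The case in which $R_0=0$ and only $y_0$ is to be reproduced
is the CEO problem.

Rescaling a component, or changing its sign, affects both regions in the same
way. We may therefore assume that a star source has the form
\begin{equation}
\label{eq:star}
y_j=c_jy_0+w_j,\qquad c_j\ge0,\qquad j=1,\dots,L,
\end{equation}
where $y_0,w_1,\dots,w_L$ are independent standard Gaussian variables.

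\section{Direct Part}
\label{sec:direct}

We quote the inner bound in a form that allows a test channel to act on
several samples at once. It is the usual bound, applied to blocks of $k$
samples.

\begin{prop}[Berger--Tung inner bound~\cite{Berger,Tung,Oohama97,Oohama10}]
\label{prop:BT}
Let $k\ge1$ and $u_j=\m A_jy_j^k+z_j$, where the $\m A_j$ are matrices and
the $z_j$ are standard Gaussian vectors, independent of each other and of the
source. Then $(\m R,\m d)$ is achievable if
\[
kd_j\ge\E\big\|y_j^k-\E[y_j^k|\m u]\big\|^2\quad(j\in E),\qquad
kR(B)\ge I(y_B^k;u_B|u_{B^c})\quad(B\subseteq E).
\]
An encoder with $\m A_j=0$ need not send anything. The rate constraints have
a solution with $kR(E)=I(\m y^k;\m u)$.
\end{prop}

In particular, $\mathcal R_G(\m d)\subseteq\mathcal R^\star(\m d)$. For the
source~\eqref{eq:star} the region $\mathcal R_G(\m d)$ can be written out
explicitly. We do so in a relaxed form that the converse will use.

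\begin{defn}
\label{def:adm}
Let $\m s=(s_0,\dots,s_L)$ be nonnegative, let $\m t\in(0,1]^L$, and put
$p=1+s(E)$. The pair $(\m s,\m t)$ is \emph{admissible} for $(\m R,\m d)$ if
\begin{align}
s_j&\le c_j^2(1-t_j) && (1\le j\le L), \label{eq:cap}\\
d_0\ge\frac1p,\qquad d_j&\ge t_j\Big(1+\frac{c_j^2-s_j}{p}\Big)
 && (1\le j\le L), \label{eq:dist}\\
R(B)&\ge\frac12\log\frac{p}{p-s(B)}
 +\sum_{j\in B\setminus\{0\}}\frac12\log\frac1{t_j}
 && (B\subseteq E). \label{eq:rate}
\end{align}
It is \emph{Gaussian} if equality holds in~\eqref{eq:cap} for every $j$.
\end{defn}

\begin{lemma}
\label{lem:param}
A vector $\m R$ is in $\mathcal R_G(\m d)$ if and only if some Gaussian pair
is admissible for $(\m R,\m d)$.
\end{lemma}

\begin{proof}
The relations $s_0=\lambda_0$, $t_j=1/(1+\lambda_j)$, and
$s_j=c_j^2(1-t_j)$ put scalar test channels in bijection with pairs that
satisfy~\eqref{eq:cap} with equality. The $u_j$ are conditionally independent
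observations of $y_0$, and $u_j$ has signal-to-noise ratio $s_j$. Hence
$\Var(y_0|u_A)=1/(1+s(A))$ for every $A\subseteq E$.

For $j\ge1$, given $(y_0,\m u)$, the variable $y_j$ has variance $t_j$, and
its mean is $c_jt_jy_0$ plus a function of $u_j$. Thus
$\Var(y_j|\m u)=t_j+c_j^2t_j^2/p$, which is the right-hand side
of~\eqref{eq:dist}. Finally,
\[
I(y_B;u_B|u_{B^c})=I(y_0;u_B|u_{B^c})
+\sum_{j\in B\setminus\{0\}}I(y_j;u_j|y_0),
\]
which is the right-hand side of~\eqref{eq:rate}.
\end{proof}

\section{Converse Preliminaries}
\label{sec:prelim}

For a random vector $S$ in $\mathbb R^n$ and a random variable $C$, let
\[
N(S|C)=\frac1{2\pi e}\exp\Big(\frac2n h(S|C)\Big),\qquad
\mmse(S|C)=\frac1n\E\big\|S-\E[S|C]\big\|^2 .
\]
We use the following standard facts~\cite[Ch.~2]{EGK}. Further conditioning
cannot increase $N(S|C)$, and $N(S|C)\le\mmse(S|C)$. The chain rule gives
\begin{equation}
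\label{eq:chain}
N(S|C)\,N(S'|S,C)=N(S'|C)\,N(S|S',C).
\end{equation}
If $S$ and $S'$ are conditionally independent given $C$, the conditional
entropy power inequality (EPI) states that
$N(S+S'|C)\ge N(S|C)+N(S'|C)$.

Fix a code of block length $n$ for the source~\eqref{eq:star}. Write
$X=y_0^n$ and $Y_j=y_j^n$. Let $W_j$ be the $j$th message and let $W=W_E$.
Define
\[
p_A=\frac1{N(X|W_A)},\qquad p=p_E,\qquad
t_j=N(Y_j|X,W_j),\qquad D_j=\mmse(Y_j|W).
\]
The messages take finitely many values, so these numbers are positive and
finite. Also $1=p_\emptyset\le p_A\le p$ and $t_j\le1$.

The message $W_0$ is a function of $X$, and the pairs $(Y_j,W_j)$,
$j\ge1$, are conditionally independent given $X$. Hence, for every $A$, the
$Y_j$ are conditionally independent given $(X,W_A)$. For $j\in A$, the
conditional law of $Y_j$ is its law given $(X,W_j)$. For $j\ge1$ put
\[
\mu_j=\E[Y_j|X,W_j],\qquad \gamma_j=\mmse(Y_j|X,W_j),\qquad
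\sigma_j^2=\mmse(\mu_j|W).
\]
Then $\gamma_j\ge t_j$, and the law of total variance gives
\begin{equation}
\label{eq:total}
D_j=\gamma_j+\sigma_j^2 .
\end{equation}

Our first inequality says that uncertainty about the center is passed on to
each leaf. It is a weak form of Courtade's strong entropy power
inequality~\cite{Courtade}, and this form has a short direct proof.

\begin{lemma}
\label{lem:leaf}
For $1\le j\le L$, we have $D_j\ge t_j+c_j^2t_j^2/p$.
\end{lemma}

\begin{proof}
By~\eqref{eq:total}, it suffices to show that $\sigma_j^2\ge c_j^2t_j^2/p$,
and we may assume that $c_j>0$. Fix a value $w$ of $W_j$ that has positive
probability. Given $X=x$ and $W_j=w$, the density of $Y_j$ is proportional to
\[
\mathbf 1\{f_j(y)=w\}\,\exp\big(c_j\langle x,y\rangle-\|y\|^2/2\big).
\]
This is an exponential family in $x$. Its mean is a smooth function of $x$
with Jacobian $c_j\Gamma(x,w)$, where $\Gamma(x,w)$ is its covariance matrix.
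Since $\Gamma(x,w)$ is positive definite, the mean is an injective function
of $x$. Changing variables for each value of $W$ gives
\[
h(\mu_j|W)=h(X|W)+\E\log\det\big(c_j\Gamma(X,W_j)\big).
\]
The Gaussian law maximizes entropy for a given covariance, so
\[
\E\log\det\Gamma(X,W_j)\ge 2h(Y_j|X,W_j)-n\log(2\pi e)=n\log t_j .
\]
By Jensen's inequality the left-hand side is at most $n\log\gamma_j$, so it
is finite. Therefore $\sigma_j^2\ge N(\mu_j|W)\ge c_j^2t_j^2/p$.
\end{proof}

The second inequality is the main step in the CEO converses of
Oohama~\cite{Oohama05} and of Prabhakaran, Tse, and Ramchandran~\cite{PTR}.
We include the proof for completeness.

\begin{lemma}
\label{lem:upper}
For $A\subseteq\{1,\dots,L\}$, we have
$p_A\le1+\sum_{j\in A}c_j^2(1-t_j)$.
\end{lemma}

\begin{proof}
If $c_j=0$ for all $j\in A$, then $p_A=1$. Otherwise let
\[
V=\sum_{j\in A}c_jY_j,\qquad \beta=1+\sum_{j\in A}c_j^2,\qquad
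T=\sum_{j\in A}c_j^2t_j .
\]
The vector $X-V/\beta$ is Gaussian with covariance $\m I/\beta$ and is
independent of $Y_A$. Hence $N(X|V,W_A)=1/\beta$. The EPI gives
$N(V|X,W_A)\ge T$, so $N(V|W_A)\ge\beta T/p_A$ by~\eqref{eq:chain}. Applying
the EPI to $X=V/\beta+(X-V/\beta)$ yields
\[
\frac1{p_A}\ge\frac{T}{\beta p_A}+\frac1\beta ,
\]
that is, $p_A\le\beta-T$.
\end{proof}

The third inequality runs in the opposite direction and is the key to the
converse. Define
\begin{equation}
\label{eq:ell}
\ell_j=c_j^2-p\Big(\frac{D_j}{t_j}-1\Big),\qquad 1\le j\le L .
\end{equation}
Lemma~\ref{lem:leaf} says exactly that
\begin{equation}
\label{eq:ellcap}
\ell_j\le c_j^2(1-t_j).
\end{equation}

\begin{lemma}
\label{lem:lower}
Let $B\subseteq\{1,\dots,L\}$, and suppose that $c_j>0$ for all $j\in B$.
Then $p-p_{E\setminus B}\ge\ell(B)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is nonempty. Let $A=E\setminus B$ and
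\[
V=\sum_{j\in B}c_jY_j,\qquad \beta=\sum_{j\in B}c_j^2,\qquad
T=\sum_{j\in B}c_j^2t_j .
\]
We bound the uncertainty in $X$ given $V$, first without the messages $W_B$
and then with them.

The vector $V-\beta X$ is Gaussian with covariance $\beta\m I$ and is
independent of $(X,W_A)$. Thus $N(V|X,W_A)=\beta$, and the EPI gives
$N(V|W_A)\ge\beta^2/p_A+\beta$. By~\eqref{eq:chain},
\[
N(X|V,W_A)=\frac{\beta}{p_A\,N(V|W_A)}\le\frac1{\beta+p_A}.
\]
On the other hand, the EPI gives $N(V|X,W)\ge T$, so by~\eqref{eq:chain}
again,
\[
N(X|V,W)=\frac{N(V|X,W)}{p\,N(V|W)}\ge\frac{T}{p\;\mmse(V|W)} .
\]
Since $N(X|V,W)\le N(X|V,W_A)$, it follows that
\begin{equation}
\label{eq:twoways}
\beta+p_A\le p\,\frac{\mmse(V|W)}{T}.
\end{equation}

The $Y_j$ are conditionally independent given $(X,W)$. The law of total
variance and the triangle inequality therefore give
\[
\mmse(V|W)=\sum_{j\in B}c_j^2\gamma_j
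+\mmse\Big(\sum_{j\in B}c_j\mu_j\,\Big|\,W\Big)
\le\sum_{j\in B}c_j^2\gamma_j+\Big(\sum_{j\in B}c_j\sigma_j\Big)^2 .
\]
Because $\gamma_j\ge t_j$ and $c_j^2\le T/t_j$, the first term satisfies
\[
\sum_{j\in B}c_j^2\gamma_j=T+\sum_{j\in B}c_j^2(\gamma_j-t_j)
\le T+T\sum_{j\in B}\frac{\gamma_j-t_j}{t_j}.
\]
By the Cauchy--Schwarz inequality, the second term is at most
$T\sum_{j\in B}\sigma_j^2/t_j$. Adding these bounds and
using~\eqref{eq:total},
\[
\frac{\mmse(V|W)}{T}\le1+\sum_{j\in B}\Big(\frac{D_j}{t_j}-1\Big).
\]
Substituting this into~\eqref{eq:twoways} proves the lemma.
\end{proof}

\section{Proof of the Main Result}
\label{sec:proof}

We first produce one admissible pair that accounts for all of the rate
constraints at once. The maximization in the proof is the standard argument
for intersecting a polymatroid with a box~\cite{Edmonds}.

\begin{lemma}
\label{lem:adm}
If $(\m R,\m d)$ is strict-sense achievable, then some pair is admissible
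for it.
\end{lemma}

\begin{proof}
Fix a code for $(\m R,\m d)$ and use the notation of
Section~\ref{sec:prelim}. Then $d_j\ge D_j$ for $j\ge1$, and
$d_0\ge N(X|W)=1/p$. Put $r_0=0$ and $r_j=\frac12\log(1/t_j)$ for $j\ge1$.
For $j\ge1$ we have $nr_j=I(Y_j;W_j|X)=H(W_j|X)$, and also $H(W_0|X)=0$.
Hence $q_j:=R_j-r_j$ is nonnegative for every $j\in E$. For $B\subseteq E$,
\begin{align*}
nR(B)\ge H(W_B|W_{B^c})&=I(X;W_B|W_{B^c})+H(W_B|X,W_{B^c})\\
&=\frac n2\log\frac{p}{p_{B^c}}+n\,r(B).
\end{align*}
In terms of the set function $g(B)=p\,(1-e^{-2q(B)})$, this says that
\begin{equation}
\label{eq:g}
g(B)\ge p-p_{B^c}.
\end{equation}
The function $g$ is nondecreasing and vanishes on the empty set. It is
submodular, since it is a concave function of $q(B)$ and $\m q$ is
nonnegative.

Let $\ell_0^+=0$ and $\ell_j^+=\max(\ell_j,0)$ for $j\ge1$. Let $\mathcal P$
be the compact convex set of $\m s\in\mathbb R^E$ such that
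\[
s_j\ge\ell_j^+\ \ (j\in E),\qquad
s_j\le c_j^2(1-t_j)\ \ (j\ge1),\qquad
s(B)\le g(B)\ \ (B\subseteq E).
\]
We claim that $\mathcal P$ contains a point with $s(E)=p-1$. By convexity, it
is enough to find one point with $s(E)\le p-1$ and one with $s(E)\ge p-1$.

The first point is $\m\ell^+$. Given $B\subseteq E$, let $B'$ be the set of
$j\in B\setminus\{0\}$ with $\ell_j>0$. By~\eqref{eq:ellcap}, $c_j>0$ on
$B'$. Lemma~\ref{lem:lower} and~\eqref{eq:g} give
\[
\ell^+(B)=\ell(B')\le p-p_{E\setminus B'}\le g(B')\le g(B).
\]
Together with~\eqref{eq:ellcap}, this shows that $\m\ell^+\in\mathcal P$.
Taking $B=E$ and using $p_{E\setminus B'}\ge1$, we also get
$\ell^+(E)\le p-1$.

For the second point, let $\bar{\m s}$ maximize $s(E)$ over $\mathcal P$.
Call $B$ \emph{tight} if $\bar s(B)=g(B)$. If $B_1$ and $B_2$ are tight, then
\[
\bar s(B_1\cup B_2)+\bar s(B_1\cap B_2)=g(B_1)+g(B_2)
\ge g(B_1\cup B_2)+g(B_1\cap B_2),
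\]
so $B_1\cup B_2$ is tight. Thus the union $B^*$ of all tight sets is tight.
No coordinate of $\bar{\m s}$ can be increased within $\mathcal P$. Hence
$0\in B^*$, and $\bar s_j=c_j^2(1-t_j)$ for every $j$ in
$A=E\setminus B^*$. By~\eqref{eq:g} and Lemma~\ref{lem:upper},
\[
\bar s(E)=g(B^*)+\sum_{j\in A}c_j^2(1-t_j)\ge(p-p_A)+(p_A-1)=p-1 .
\]
This proves the claim.

Take $\m s\in\mathcal P$ with $1+s(E)=p$. Then~\eqref{eq:cap} holds by the
definition of $\mathcal P$. By~\eqref{eq:ell}, the inequality $s_j\ge\ell_j$
is equivalent to $D_j\ge t_j(1+(c_j^2-s_j)/p)$, which gives~\eqref{eq:dist}.
The inequality $s(B)\le g(B)$ is equivalent to
$q(B)\ge\frac12\log\big(p/(p-s(B))\big)$, which is~\eqref{eq:rate}.
\end{proof}

It remains to remove the slack in~\eqref{eq:cap}.

\begin{lemma}
\label{lem:move}
If some pair is admissible for $(\m R,\m d)$, then some Gaussian pair is
admissible for it.
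\end{lemma}

\begin{proof}
Let $(\m s,\m t)$ be admissible, and suppose that~\eqref{eq:cap} is strict
for some $j$. Then $c_j>0$. For $\delta\ge0$ put
\[
s_j'=s_j+\delta,\qquad p'=p+\delta,\qquad t_j'=t_j\,\frac{p+\delta}{p},
\]
and leave the other coordinates unchanged. The difference
$s_j'-c_j^2(1-t_j')$ is negative at $\delta=0$ and increases continuously to
infinity. Choose $\delta$ so that it vanishes. Then
$0<t_j'=1-s_j'/c_j^2\le1$.

We check that the new pair is admissible. The quantities $t_j/p$ and $p-s_j$
have not changed. The right-hand side of~\eqref{eq:dist} for the index $j$
equals $(t_j/p)(p-s_j+c_j^2)$, so it has not changed. The other right-hand
sides in~\eqref{eq:dist} have not increased, because $p'\ge p$ and
$c_i^2-s_i\ge0$ for $i\ge1$. If $j\in B$, then $p-s(B)$ and $p/t_j$ are
unchanged, and so is the right-hand side of~\eqref{eq:rate}. If $j\notin B$,
then $s(B)$ is unchanged, so $p/(p-s(B))$ has not increased.

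The new pair satisfies~\eqref{eq:cap} with equality at $j$, and the
constraints~\eqref{eq:cap} at the other indices are unaffected. After at most
$L$ such steps we reach a Gaussian pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:BT} gives one inclusion. By Lemmas~\ref{lem:adm},
\ref{lem:move}, and~\ref{lem:param}, every strict-sense achievable pair
$(\m R,\m d)$ satisfies~\eqref{eq:RG} for some $\m\lambda$. Any such
$\m\lambda$ obeys
\begin{equation}
\label{eq:bounded}
R_j\ge I(y_j;u_j|u_{E\setminus\{j\}})
\ge\frac12\log\big(1+\lambda_j\Var(y_j|y_{E\setminus\{j\}})\big).
\end{equation}
Along a convergent sequence of strict-sense achievable pairs, the vectors
$\m\lambda$ are therefore bounded and have a limit point. The quantities
in~\eqref{eq:RG} are continuous in $\m\lambda$, so~\eqref{eq:RG} holds for
the limiting pair as well.
\end{proof}

\subsection{Reprise}

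Think of $s_j$ as the precision that the $j$th message contributes about the
center. For a test channel it equals $c_j^2(1-t_j)$. For a general code, the
CEO bound shows only that it is no larger. When the center alone is to be
reproduced, any shortfall can be removed by quantizing the leaves more
coarsely. When the leaves have their own constraints, coarser quantization
could violate them. Lemma~\ref{lem:lower} shows that a shortfall at a leaf is
paid for in the distortion of that same leaf, through the term $c_j^2-s_j$
in~\eqref{eq:dist}. Lemma~\ref{lem:move} shows that this price is high enough
to make the shortfall useless.

\section{Hidden Centers and Three Sources}
\label{sec:hidden}

The center of the star need not be one of the encoded sources.

\begin{cor}
\label{cor:factor}
Let $y_j=c_jx+w_j$ for $1\le j\le L$, where the $c_j$ are real and
$x,w_1,\dots,w_L$ are independent zero-mean Gaussian variables with positive
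variances. With encoders at $y_1,\dots,y_L$ only,
$\mathcal R^\star(\m d)=\mathcal R_G(\m d)$ for all positive $\m d$. If $x$
must also be reproduced, with distortion $d_0$, the same holds with the
constraint $\Var(x|\m u)\le d_0$ added to~\eqref{eq:RG}.
\end{cor}

\begin{proof}
Put $y_0=x$, and take $d_0=\Var(x)$ if $x$ is not to be reproduced. A code
for this problem is a code for the star source $(y_0,\dots,y_L)$ with
$R_0=0$. Theorem~\ref{thm:main} supplies a test channel, and $\lambda_0=0$
by~\eqref{eq:bounded}. Achievability follows from Proposition~\ref{prop:BT}.
\end{proof}

Exchangeable, positively correlated sources have this form. For them,
\cite[Theorem~3]{WTV} gives the sum rate when the distortions are equal.
Corollary~\ref{cor:factor} gives the entire region for all distortions.

\begin{cor}
\label{cor:three}
Let $E=\{1,2,3\}$ and $\m\Theta=\m K^{-1}$. If
$\Theta_{12}\Theta_{13}\Theta_{23}\le0$, then
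$\mathcal R^\star(\m d)=\mathcal R_G(\m d)$ for all positive $\m d$.
\end{cor}

\begin{proof}
If some $\Theta_{ij}$ vanishes, then $y_i$ and $y_j$ are conditionally
independent given the third source, and Theorem~\ref{thm:main} applies.
Otherwise define
\[
a_1=\sqrt{-\Theta_{12}\Theta_{13}/\Theta_{23}},\qquad
a_2=-\Theta_{12}/a_1,\qquad a_3=-\Theta_{13}/a_1 .
\]
Then $\Theta_{ij}=-a_ia_j$ for all $i\ne j$. Let $x=\m a^T\m y+z$, where $z$
is an independent standard Gaussian variable. The inverse covariance of
$\m y$ given $x$ is $\m\Theta+\m a\m a^T$, which is diagonal. Hence
Corollary~\ref{cor:factor} applies.
\end{proof}

The hypothesis says that the three partial correlations have a nonnegative
product. It cannot be dropped. Let $y_1$ and $y_2$ be strongly positively
correlated, and let $y_3$ be $y_1-y_2$ plus independent noise. Then
$\Theta_{12}\Theta_{13}\Theta_{23}>0$. Reproducing only $y_3$, with $R_3=0$,
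is the problem for which lattice codes beat scalar test channels~\cite{KP}.

\section{Five Sources}
\label{sec:five}

We now show that for general covariances, scalar test channels do not even
attain the minimum sum rate.

\begin{theorem}
\label{thm:five}
Let $E=\{1,\dots,5\}$ and
\[
K_{ij}=2+\eta\cos\frac{2\pi(i-j)}5+\epsilon\,\mathbf 1\{i=j\}.
\]
For every sufficiently small $\eta>0$, and every $\epsilon>0$ that is
sufficiently small given $\eta$, there is a $d>0$ with the following
property. At distortions $d_1=\dots=d_5=d$, the minimum sum rate is strictly
smaller than the infimum of the sum rates obtained by time sharing among
scalar test channels.
\end{theorem}

Let $\m e_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)^T$ be the vertices of a
regular pentagon. The source can be written
\begin{equation}
\label{eq:pent}
y_j=v_j+\sqrt\epsilon\,w_j,\qquad v_j=x+\langle\m e_j,\m\xi\rangle ,
\end{equation}
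where $x\sim\mathcal N(0,2)$, $\m\xi\sim\mathcal N(0,\eta\m I_2)$, and the
$w_j\sim\mathcal N(0,1)$ are all independent. The better scheme is simple.
Encoder $j$ regards two consecutive samples as a point in the plane and
describes only its projection on $\m e_j$:
\begin{equation}
\label{eq:two}
u_j=\sqrt{2\sigma/5}\;\langle\m e_j,y_j^2\rangle+z_j .
\end{equation}
Here $y_j^2\in\mathbb R^2$ is the pair of samples and $\sigma>0$ is a
parameter.

To compare the schemes, assign to a test channel on $k$ samples the
\emph{cost}
\[
\frac2k\,I(\m y^k;\m u)
+\frac1{5k}\sum_{j=1}^5\E\big\|y_j^k-\E[y_j^k|\m u]\big\|^2 .
\]
This is twice its sum rate plus its average distortion. For $0<\eta<1$ define
\[
G(s)=\log(2s)+\frac1s+\eta+\Big(\eta-\frac{\eta^2}2\Big)\Big(s-\frac12\Big),
\qquad s>0 .
\]
The minimizer $s_\eta$ of $G$ is the positive root of
$(\eta-\eta^2/2)s^2+s-1=0$, so $s_\eta=1+O(\eta)$. Let
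$\varphi=(1+\sqrt5)/2$. The next two lemmas concern the degenerate source
with $\epsilon=0$, in the limit $\eta\to0$. They are proved in the appendices.

\begin{lemma}
\label{lem:twoletter}
For $\epsilon=0$ and $\sigma=s_\eta-\frac12$, the cost of~\eqref{eq:two} is
\[
G(s_\eta)-\frac6{64}\,\eta^2+o(\eta^2).
\]
\end{lemma}

\begin{lemma}
\label{lem:scalar}
For $\epsilon=0$, the infimum of the cost over all scalar test channels is
at least
\[
G(s_\eta)-\frac{4+\varphi}{64}\,\eta^2+o(\eta^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Since $\varphi<2$, the two lemmas show that for $\epsilon=0$ and small
$\eta$, the cost of~\eqref{eq:two} is strictly below the infimum for scalar
test channels. Fix such an $\eta<1$. We show that the gap persists for small
$\epsilon>0$.

The cost of~\eqref{eq:two} is continuous in $\epsilon$ at $0$. A scalar test
channel $\m\lambda$ for $\m y$ is, after rescaling its outputs, the scalar
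test channel for $\m v$ with parameters $\lambda_j/(1+\epsilon\lambda_j)$. We
have $I(\m y;\m u)\ge I(\m v;\m u)$. Since $\Var(v_j)\le3$, the triangle
inequality gives $\Var(y_j|\m u)\ge\Var(v_j|\m u)-2\sqrt{3\epsilon}$. So the
scalar infimum falls by at most $2\sqrt{3\epsilon}$, and the gap persists.

For such an $\epsilon$, let $R$ be the sum rate of~\eqref{eq:two} and $d$ its
average distortion. The matrix $\m K$ is circulant. Time sharing among the
five cyclic relabelings of~\eqref{eq:two} therefore achieves sum rate $R$
with every distortion equal to $d$, by Proposition~\ref{prop:BT}. Suppose
that a mixture of scalar test channels has sum rate $R'$ and all distortions
at most $d$. Then $2R'+d$ is at least the average cost of the channels in the
mixture. This is at least the scalar infimum, which exceeds $2R+d$.
\end{proof}

The source of the gap is known in another setting. A scalar test channel
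assigns a nonnegative number to each encoder, whereas~\eqref{eq:two} assigns
the positive semidefinite matrix $(2\sigma/5)\m e_j\m e_j^T$. To order
$\eta^2$, the cost depends on their pairwise inner products. The same five
matrices were used by Fawzi et al.~\cite{FGPRT} to give a Gram matrix of
positive semidefinite matrices that is not a Gram matrix of nonnegative
vectors; see also~\cite{LP}.

\section{Concluding Remarks}
\label{sec:remarks}

Scalar Gaussian test channels achieve the entire rate region for star
sources, whether the center is observed or hidden. For general covariances
they do not achieve even the sum rate. These results leave open the question
of exactly which covariances make the scheme optimal.

\subsection{Trees}

We have not proved the analogue of Theorem~\ref{thm:main} for Gauss--Markov
trees with a distortion constraint at every vertex, even for a path with four
vertices. In particular, our theorem and the single-constraint result
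of~\cite{TVW} do not contain one another. The obstacle is
Lemma~\ref{lem:lower}. Its proof uses the fact that $V-\beta X$ is Gaussian
and independent of $(X,W_A)$. This fails when an encoder in $A$ lies between
the center and a source in $B$. It is natural to ask whether
Theorem~\ref{thm:main} holds for all trees, or more generally whenever the
off-diagonal entries of $\m K^{-1}$ are nonpositive. Corollary~\ref{cor:three}
answers the second question for three encoders.

\subsection{The Sum Rate}

Scalar test channels are always sum-rate optimal for two encoders, and they
are not always so for five. We do not know whether they are always sum-rate
optimal for four encoders, or for three encoders with
$\Theta_{12}\Theta_{13}\Theta_{23}>0$. Theorem~\ref{thm:five} does not
determine the true sum rate of its source. It also makes no claim about
single-letter Berger--Tung schemes with non-Gaussian auxiliary variables.

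\appendix

\section{Proof of Lemma~\ref{lem:twoletter}}

With $\epsilon=0$, two samples of the source are
$y_j^2=\m x+\m\Xi\m e_j$, where $\m x\sim\mathcal N(0,2\m I_2)$ and the
$2\times2$ matrix $\m\Xi$ has independent $\mathcal N(0,\eta)$ entries. Thus
\[
u_j=\sqrt{2\sigma/5}\,
\big(\langle\m e_j,\m x\rangle+\m e_j^T\m\Xi\m e_j\big)+z_j .
\]
A polynomial of degree at most four has the same average over the pentagon as
over the unit circle. The quadratic form that the observations add to the
inverse covariance of $(\m x,\m\Xi)$ is therefore
\[
\frac{2\sigma}5\sum_{j=1}^5
\big(\langle\m e_j,\m x\rangle+\m e_j^T\m\Xi\m e_j\big)^2
=\sigma\|\m x\|^2
+\frac\sigma4\Big(2\|\m\Xi_{\mathrm{sym}}\|_F^2+(\tr\,\m\Xi)^2\Big),
\]
where $\m\Xi_{\mathrm{sym}}$ is the symmetric part of $\m\Xi$. Hence $\m x$
and $\m\Xi$ are independent given $\m u$. The conditional covariance of
$\m x$ is $\m I_2/s$ with $s=\frac12+\sigma$. The form in $\m\Xi$ has
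eigenvalues $(\nu_1,\dots,\nu_4)=(\sigma,\sigma/2,\sigma/2,0)$.

Since $\frac15\sum_j\m e_j\m e_j^T=\m I_2/2$, the cost equals
\[
\log(2s)+\frac1s+\frac12\sum_{i=1}^4\log(1+\eta\nu_i)
+\frac14\sum_{i=1}^4\frac{\eta}{1+\eta\nu_i}.
\]
We have $\sum_i\nu_i=2\sigma$ and $\sum_i\nu_i^2=3\sigma^2/2$. Expanding in
$\eta$ shows that the cost is $G(s)-\frac38\sigma^2\eta^2+O(\eta^3)$. Finally,
$s=s_\eta$ and $\sigma=\frac12+O(\eta)$. \qed

\section{Proof of Lemma~\ref{lem:scalar}}

For a scalar test channel $\m\lambda$, put
\[
\sigma=\sum_j\lambda_j,\qquad \m m=\sum_j\lambda_j\m e_j,\qquad
\m M=\sum_j\lambda_j\m e_j\m e_j^T .
\]
Note that $\tr\,\m M=\sigma$. We begin with an inequality that uses the
nonnegativity of the $\lambda_j$.

\begin{lemma}
\label{lem:pent}
We have
$\|\m M\|_F^2\le\big(\frac12+\frac\varphi8\big)\sigma^2
+\frac{\varphi^2}2\|\m m\|^2$.
\end{lemma}

\begin{proof}
With indices taken modulo five, let $P_1=\sum_j\lambda_j\lambda_{j+1}$ and
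$P_2=\sum_j\lambda_j\lambda_{j+2}$. Using $2\cos\frac{2\pi}5=\varphi-1$,
$2\cos\frac{4\pi}5=-\varphi$, and $2\cos^2\theta-1=\cos2\theta$, we find
\begin{align*}
\|\m m\|^2&=\sigma^2-(3-\varphi)P_1-(2+\varphi)P_2,\\
2\|\m M\|_F^2-\sigma^2&=\sigma^2-(2+\varphi)P_1-(3-\varphi)P_2 .
\end{align*}
Since $\varphi^2=\varphi+1$, eliminating $P_1$ gives
\[
2\|\m M\|_F^2-\sigma^2-\varphi^2\|\m m\|^2=\varphi\,(5P_2-\sigma^2).
\]
It remains to show that $P_2\le\sigma^2/4$, which is the Motzkin--Straus
inequality~\cite{MS} for a five-cycle. The pairs $\{j,j+2\}$ form such a
cycle. List the $\lambda_j$ along it as $a_1,\dots,a_5$, with $a_1$ the
smallest. Then $a_5a_1\le a_5a_2$, so
\[
P_2=a_1a_2+a_2a_3+a_3a_4+a_4a_5+a_5a_1
\le(a_1+a_3+a_5)(a_2+a_4)\le\sigma^2/4 . \qedhere
\]
\end{proof}

With $\epsilon=0$, the inverse covariance of $(x,\m\xi)$ given $\m u$ is
\[
\begin{bmatrix}\frac12+\sigma&\m m^T\\ \m m&\eta^{-1}\m I+\m M\end{bmatrix}.
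\]
Let $\m T=(\eta^{-1}\m I+\m M)^{-1}$, and let
$s=\frac12+\sigma-\m m^T\m T\m m>0$ be the Schur complement. Given $\m u$,
the variance of $x$ is $1/s$ and the covariance of $\m\xi$ is
$\m T+\m T\m m\m m^T\m T/s$. Since $\sum_j\m e_j=0$ and
$\frac15\sum_j\m e_j\m e_j^T=\m I/2$, the cost is exactly
\begin{equation}
\label{eq:cost}
F=\log(2s)+\frac1s+\log\det(\m I+\eta\m M)+\frac12\tr\,\m T
+\frac{\|\m T\m m\|^2}{2s}.
\end{equation}

We need only consider channels with $F\le G(s_\eta)$, since the others
already satisfy the required bound. Now $G(s_\eta)=1+\log2+O(\eta)$,
while~\eqref{eq:cost} gives
\[
F\ge1+\log2+\Big(\log s+\frac1s-1\Big)+\log(1+\eta\sigma).
\]
The last two terms are nonnegative, so each is $O(\eta)$. Hence
$\sigma=O(1)$ and $s\to1$, uniformly over the channels under consideration.
All of the error terms below are therefore uniform as well.

We have $\m T=\eta\m I-\eta^2\m M+O(\eta^3)$, and so
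\begin{equation}
\label{eq:sigma}
\sigma=s-\tfrac12+\eta\|\m m\|^2+O(\eta^2).
\end{equation}
In particular, $\sigma\to\frac12$. Expanding~\eqref{eq:cost} and then
substituting~\eqref{eq:sigma},
\begin{align*}
F&=\log(2s)+\frac1s+\eta\sigma-\frac{\eta^2}2\|\m M\|_F^2
+\eta-\frac{\eta^2}2\sigma+\frac{\eta^2}{2s}\|\m m\|^2+O(\eta^3)\\
&=G(s)+\eta^2\Big[\Big(1+\frac1{2s}\Big)\|\m m\|^2
-\frac12\|\m M\|_F^2\Big]+O(\eta^3).
\end{align*}
Because $\varphi^2/4<1$, Lemma~\ref{lem:pent} shows that the bracket is at
least $-\big(\frac14+\frac\varphi{16}\big)\sigma^2$. Since
$G(s)\ge G(s_\eta)$ and $\sigma^2\to\frac14$, Lemma~\ref{lem:scalar}
follows. \qed

\end{document}
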